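# Spiral waves with non-diffusing species: essential spectrum, vanishing-diffusion limit and persistence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider planar spiral waves in reaction–diffusion systems with any number of diffusing and non-diffusing species. We determine the essential spectrum of the linearization. Besides the far-field dispersion curves, it contains a band generated by the spiral core. We then give the non-diffusing species a diffusivity δ. We find the whole limit of the essential spectrum as δ → 0, expand the curves near the cusps uniformly in δ, and determine where resolvents stay bounded and eigenvalues converge. Finally, we prove that a nondegenerate spiral at δ = 0 persists for small δ > 0.

## 1. Known results and what is new

Consider
$$U_t=D_\delta\Delta U+F(U),\qquad U=(u,v)\in\mathbb R^n\times\mathbb R^m,\qquad D_\delta=\operatorname{diag}(D,\delta E),$$
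on $\mathbb R^2$, where $F$ is smooth and $D,E$ are positive diagonal matrices.

For $\delta>0$, Sandstede and Scheel [SS] showed that the far-field dispersion curves determine the Fredholm properties of a spiral wave, and that transverse spirals are robust. Their theory, and the later resolvent bounds in [DGS], require positive diffusion in every component.

To my knowledge, the best results for $\delta=0$ and $\delta\to0$ are those of Dodson and Sandstede [DS]. They concern the far-field dispersion relation for $n=m=1$, when the derivative of the $v$-kinetics with respect to $v$ is a constant $\bar g$.

* [DS, Theorem 1]: at $\delta=0$, for large wavenumber $\gamma$, the dispersion curve forms a cusp $\bar g+\lambda_2\gamma^{-2}+2i\lambda_3\gamma^{-3}+o(\gamma^{-3})$.
* [DS, Theorem 2]: as $\delta\to0$, a short piece of the curve converges to this cusp together with a short real segment.

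They assume that the spiral continues to $\delta>0$. They leave open the case of more components, a variable coefficient in Theorem 2, the behavior of the point spectrum, and the persistence of the spiral.

This paper treats all four questions on the plane.

* **Theorem A** identifies the essential spectrum of the two-dimensional operator at $\delta=0$, and the global limit of the essential spectra as $\delta\to0$. Neither set need contain the other.
* **Theorem B** replaces both theorems of [DS] by one sharper expansion, for all $n,m$ and variable coefficients.
* **Theorem C** finds exactly where the resolvents stay bounded, and proves convergence of eigenvalues with rates.
* **Theorem D** constructs the continuation to $\delta>0$.

As in [DS], a spiral at $\delta=0$ is taken as given. Theorem D gives $O(\delta)$ bounds rather than smoothness in $\delta$, and these bounds are all that Theorems A–C need. Absolute spectra are not treated.

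Several ideas are borrowed. For stationary states on bounded domains, the ODE part is known to create essential spectrum [MKS, KMM]. Localization, limit operators and Schur complements are standard tools. The radial stretch in §7 is a version of phase modulation [DSSS]. Basic spectral perturbation theory is used as in [K].

## 2. Results

### Setting

Let $(r,\psi)$ be polar coordinates, and let $C_b^\infty$ denote the smooth functions that are bounded with all derivatives. A *spiral* is a solution $U\in C_b^\infty(\mathbb R^2)$ of
$$D_\delta\Delta U+\omega\partial_\psi U+F(U)=0,\qquad\omega\ne0,\tag{1}$$
such that $\sup_\psi|U(r,\psi)-V(\kappa r+\theta(r)+\psi)|\to0$ as $r\to\infty$. Here $\kappa\ne0$, $\theta\in C^1[0,\infty)$, $\theta'\to0$, and the wave train $V$ is nonconstant and $2\pi$-periodic.

By (1) and induction, $\partial_\psi^jU\in C_b^\infty$ for all $j$. Put
$$(\tau_af)(x,\psi)=f(a+x,\psi-\kappa a-\theta(a)),\qquad \xi=\kappa x+\psi .$$
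By Arzelà–Ascoli, $\tau_aU\to V(\xi)$ in $C^\infty_{\rm loc}(\mathbb R\times S^1)$ as $a\to\infty$.

Fix a spiral $U_0=(u_0,v_0)$ at $\delta=0$, with data $\omega,\kappa,\theta,V$. Let $\mathcal H$ be the space of $h\in C^4[0,\infty)$ with $h=0$ on $[0,1]$ and $\|h\|_{\mathcal H}=\|h'\|_{C^3}<\infty$. A *continuation* of $U_0$ is a family of spirals $U_\delta$, for small $\delta\geq0$, such that for some $h_\delta\in\mathcal H$
$$|\omega_\delta-\omega|+|\kappa_\delta-\kappa|+\|V_\delta-V\|_\infty+\|h_\delta\|_{\mathcal H}+\sup_{r,\psi}|U_\delta(r+h_\delta(r),\psi)-U_0(r,\psi)|=O(\delta).\tag{2}$$
The stretch $h_\delta$ absorbs the change of wavenumber.

Let $\mathcal L_\delta=D_\delta\Delta+\omega_\delta\partial_\psi+F'(U_\delta)$ on $L^2(\mathbb R^2)$, with domain $\{W\in L^2:\partial_\psi W\in L^2,\ D_\delta W\in H^2\}$. We also consider it on $L^2_\eta=e^{\eta r}L^2$, with the analogous domain. The essential spectrum $\sigma_e$ is the set of $\lambda$ for which $\mathcal L_\delta-\lambda$ is not Fredholm.

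The dispersion curves are
$$\Sigma_\delta=\bigcup_{\gamma\in\mathbb R}\sigma(L_\delta(\gamma)),\qquad L_\delta(\gamma)=D_\delta(\kappa_\delta\partial_\xi+i\gamma)^2+\omega_\delta\partial_\xi+F'(V_\delta)\quad\text{on }L^2(S^1).$$

Write $F'(U_0)=\begin{pmatrix}A&B\\C&G\end{pmatrix}$, and let $A^\infty,\dots,G^\infty$ be the blocks of $F'(V)$. For $r\in[0,\infty]$ and $s\in[0,\infty)$, define on $L^2(S^1)$
$$K(r,s)=\omega\partial_\psi+G(r,\cdot)-sE,\qquad G(\infty,\cdot):=G^\infty,\qquad \Gamma(r,s)=\sigma(K(r,s)).$$
Thus $\Gamma(r,s)$ is the set of Floquet exponents of the $m$-dimensional ODE $\dot w=(G(r,-\omega t)-sE)w$. Put
$$\Sigma_{\rm core}=\bigcup_{r\in[0,\infty]}\Gamma(r,0),\qquad\Sigma_{\rm visc}=\bigcup_{s\ge0}\Gamma(\infty,s),\qquad\Pi=\bigcup_{r,s}\Gamma(r,s).$$

### The essential spectrum

**Theorem A.** *On $L^2(\mathbb R^2)$:*

*(a) $\sigma_e(\mathcal L_0)=\Sigma_0\cup\Sigma_{\rm core}$.*

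*(b) For every continuation, $\sigma_e(\mathcal L_\delta)=\Sigma_\delta\to\Sigma_0\cup\Sigma_{\rm visc}$ as $\delta\downarrow0$. That is, every accumulation point of the $\Sigma_\delta$ lies in this set, and every point of this set is a limit of points $\lambda_\delta\in\Sigma_\delta$.*

For $m=1$, $\Sigma_{\rm core}$ is the range of the angular mean of $G$, shifted by $i\omega\mathbb Z$. It reduces to the cusp points when $G$ is constant, which is why it is invisible in the models of [DS].

**Examples.** The bound $\sup\operatorname{Re}\sigma_e$ can jump in either direction at $\delta=0$. Take a spiral $u_0$ of a system $u_t=D\Delta u+f(u)$ and append the equation $v_t=\delta E\Delta v+G(u)v$. Then $U_\delta=(u_0,0)$ is a continuation, and $\mathcal L_\delta$ is block diagonal. Let $N$ be large.

1. Suppose $u_0(0)$ does not lie on the orbit of the wave train. Take $m=1$, with $G=-1$ on that orbit and $G(u_0(0))=N$. Then $[-1,N]\subset\sigma_e(\mathcal L_0)$, while $\operatorname{Re}\Sigma_\delta$ is bounded above independently of $N$.
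2. Take $G=N\begin{pmatrix}1&-2\\2&-3\end{pmatrix}$ and $E=\operatorname{diag}(1,16)$. Then $\Sigma_{\rm core}=-N+i\omega\mathbb Z$, but $\det(G-\frac N2E)<0$. So $\Sigma_{\rm visc}$ contains a positive number proportional to $N$. This is Turing's mechanism, acting for arbitrarily small $\delta$.

### The cusps

Inner products are linear in the second argument. Let $I\subset[0,\infty)$ be a compact interval, and let $\mu(s)$, $s\in I$, be a continuous branch of algebraically simple eigenvalues of $K(\infty,s)$. Choose eigenfunctions $\phi_s$ and adjoint eigenfunctions $\phi_s^*$, smooth in $s$, with $\langle\phi_s^*,\phi_s\rangle=1$. Given a continuation, let $\varepsilon_\delta=O(\delta)$ be the sum of the first three terms in (2).

**Theorem B.** *There are $\epsilon,\gamma_0,\delta_0>0$ such that, whenever $0\le\delta\le\delta_0$, $|\gamma|\ge\gamma_0$ and $s=\delta\gamma^2\in I$, the operator $L_\delta(\gamma)$ has exactly one eigenvalue $\lambda$ with $|\lambda-\mu(s)|<\epsilon$. It is simple. There are smooth functions $c_j$ on $I$ such that, for every $p$,*
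$$\lambda=\mu(s)+\sum_{j=1}^pc_j(s)\gamma^{-j}+O(|\gamma|^{-p-1}+\varepsilon_\delta).$$
*If $0\in I$, then uniformly*
$$\lambda=\mu(\delta\gamma^2)+2i\delta\gamma\,\lambda_1(\delta\gamma^2)+\frac{\lambda_2}{\gamma^2}+\frac{2i\lambda_3}{\gamma^3}+O(\delta+\gamma^{-4}),\tag{3}$$
*where*
$$\lambda_1(s)=\kappa\langle\phi_s^*,E\phi_s'\rangle,\quad\lambda_2=\langle\phi_0^*,C^\infty D^{-1}B^\infty\phi_0\rangle,\quad\lambda_3=\kappa\langle\phi_0^*,C^\infty D^{-1}(B^\infty\phi_0)'\rangle .$$

Theorem B and the limit of $\Sigma_\delta$ use only the periodic operators. They also hold for arbitrary smooth periodic coefficients independent of $\delta$, as in [DS], and then $\varepsilon_\delta=0$.

For $m=1$ and $E=1$, any $I$ is allowed. Let bars denote means and put $\bar g=\overline{G^\infty}$. Then $\mu(s)=\bar g-s$, $\phi'/\phi=(\bar g-G^\infty)/\omega$, and $\phi^*$ is a multiple of $1/\phi$. Hence $\lambda_1=0$, and (3) becomes
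$$\lambda=\bar g-\delta\gamma^2+\lambda_2\gamma^{-2}+2i\lambda_3\gamma^{-3}+O(\delta+\gamma^{-4}),$$
$$\lambda_2=\overline{C^\infty D^{-1}B^\infty},\qquad \lambda_3=\kappa\,\overline{C^\infty D^{-1}(B^\infty)'}-\frac\kappa\omega\,\overline{(G^\infty-\bar g)\,C^\infty D^{-1}B^\infty}.$$
At the transition scale $|\gamma|\sim\delta^{-1/4}$ the error is $O(\delta)$, compared with $O(\sqrt\delta)$ in [DS, Theorem 2]. The last term of $\lambda_3$ is missing from the variable-coefficient extension stated in [DS, Remark 3.1].

### Resolvents and eigenvalues

**Theorem C.** *Fix a continuation and $\eta\in\mathbb R$, and consider all operators on $L^2_\eta$. Assign the resolvent norm the value $\infty$ on the spectrum.*

*(a) As $\delta\downarrow0$, $\|(\mathcal L_\delta-\lambda)^{-1}\|$ stays bounded, locally uniformly, for $\lambda\notin\sigma(\mathcal L_0)\cup\Pi$. It tends to $\infty$ for every $\lambda\in\sigma(\mathcal L_0)\cup\Pi$.*

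*(b) Let $\lambda_0\notin\Pi$ be an isolated eigenvalue of $\mathcal L_0$ of algebraic multiplicity $d<\infty$, at which the resolvent has a pole of order $k$. For small $\delta$, the spectrum of $\mathcal L_\delta$ in a fixed small disc around $\lambda_0$ consists of $d$ eigenvalues, counted with multiplicity. They equal $\lambda_0+O(\delta^{1/k})$.*

### Persistence

We use three conditions, all at $\delta=0$.

* **(T1)** $L_0(\gamma)$ is invertible for real $\gamma\ne0$. Zero is an algebraically simple eigenvalue of $L_0(0)$, and the branch $\lambda(\gamma)$ through it has $\lambda'(0)\ne0$ (nonzero group velocity).
* **(T2)** For all small $\eta>0$, zero is an isolated, algebraically simple eigenvalue of $\mathcal L_0$ on $L^2_\eta$.
* **(T3)** $0\notin\Pi$.

Conditions (T1) and (T2) are the analogue of transversality in [SS, DGS]. Condition (T3) is automatic when $G$ is diagonal with uniformly negative entries, as in the Barkley, Karma and Hodgkin–Huxley models.

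**Theorem D.** *If (T1)–(T3) hold, then $U_0$ has a continuation.*

## 3. The dispersion relation

The parameter that resolves the limit is $s=\delta\gamma^2$. Fix $z>\sup_\delta\|F'(V_\delta)\|_\infty$.

**Lemma 1.** *Let $\delta_j\to0$, where $\delta_j=0$ is allowed, and let $\gamma_j\in\mathbb R$. The operators $R_j=(z-L_{\delta_j}(\gamma_j))^{-1}$ are compact, and the following limits hold in norm.*

*(i) If $\gamma_j\to\gamma$, then $R_j\to(z-L_0(\gamma))^{-1}$.*

*(ii) If $|\gamma_j|\to\infty$ and $\delta_j\gamma_j^2\to s\in[0,\infty]$, then $R_j\to0\oplus(z-K(\infty,s))^{-1}$, read as $0$ if $s=\infty$.*

*Proof.* Without the term $F'(V_{\delta_j})$, the resolvent is a diagonal Fourier multiplier $R^0_j$ with entries
$$\big(z+d(\kappa_{\delta_j}\ell+\gamma_j)^2-i\omega_{\delta_j}\ell\big)^{-1},\qquad\ell\in\mathbb Z,$$
where $d$ runs through the diagonal of $D_{\delta_j}$. The entries are bounded by $1/z$ and are $O(1/|\ell|)$ uniformly in $j$. So $R^0_j$ is compact, and convergence for each fixed $\ell$ implies norm convergence.

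Convergence for fixed $\ell$ is clear in (i). In (ii), the $u$-entries tend to $0$ and $\delta_j(\kappa_{\delta_j}\ell+\gamma_j)^2\to s$. Now pass to the limit in the uniformly convergent series $R_j=\sum_kR_j^0(F'(V_{\delta_j})R_j^0)^k$. ∎

For $R=(z-L)^{-1}$ we have
$$(\lambda-L)^{-1}=R\,(1-(z-\lambda)R)^{-1}.\tag{4}$$
So norm convergence of $R$ gives convergence of resolvents away from the limiting eigenvalues, and convergence of Riesz projections. Lemma 1 and its proof yield three further facts.

* **(F1)** If $\lambda\notin\Sigma_0\cup\Gamma(\infty,0)$, then $\sup_\gamma\|(L_0(\gamma)-\lambda)^{-1}\|<\infty$.
* **(F2)** If $\delta>0$ and $\lambda\notin\Sigma_\delta$, then $\sup_\gamma\|(L_\delta(\gamma)-\lambda)^{-1}\|<\infty$. Indeed, all multiplier entries tend to $0$ as $|\gamma|\to\infty$.
* **(F3)** If $0\notin\Sigma_{\rm visc}$, then $\delta E(\kappa\partial_\xi+i\gamma)^2+\omega\partial_\xi+G^\infty$ is invertible for all real $\gamma$ and all small $\delta$. Indeed, along any sequence with $\delta\to0$ and $\delta\gamma^2\to s\in[0,\infty]$, its resolvent at $z$ tends to that of $K(\infty,s)$, or to $0$ if $s=\infty$.

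**The limit of $\Sigma_\delta$.** Suppose $\lambda_j\in\sigma(L_{\delta_j}(\gamma_j))$ and $\lambda_j\to\lambda$. Then $\operatorname{Re}\lambda<z$. A subsequence falls under (i) or (ii), and $(z-\lambda)^{-1}$ is a nonzero eigenvalue of the limit operator. Thus $\lambda\in\Sigma_0\cup\Sigma_{\rm visc}$.

Conversely, nonzero eigenvalues of compact operators persist under small perturbations. A point of $\Sigma_0$ is reached by keeping $\gamma$ fixed. A point of $\Gamma(\infty,s)$ is reached with $\gamma=\sqrt{s/\delta}+\delta^{-1/4}$. ∎

**Proof of Theorem B.** Choose $\epsilon$ so that, for all $s\in I$, no other eigenvalue of $K(\infty,s)$ lies within $2\epsilon$ of $\mu(s)$. Let $\mathcal P$ be the Riesz projection of $L_\delta(\gamma)$ for the disc $|\lambda-\mu(s)|<\epsilon$. By Lemma 1, (4) and compactness of $I$, it is defined for small $\delta$ and large $|\gamma|$, and
$$\big\|\mathcal P-\big(0\oplus\phi_s\langle\phi_s^*,\cdot\rangle\big)\big\|\to0$$
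uniformly as $\delta\to0$ and $|\gamma|\to\infty$. So $\mathcal P$ has rank one, which proves existence, uniqueness and simplicity.

Put $\alpha=1/\gamma$. With $\omega_\delta,\kappa_\delta,V_\delta$ frozen at $\delta=0$, the eigenvalue problem reads
$$D(1-i\alpha\kappa\partial_\xi)^2u=\alpha^2\big[(\omega\partial_\xi+A^\infty-\lambda)u+B^\infty v\big],$$
$$(K(\infty,s)-\lambda)v+2is\alpha\kappa Ev'+s\alpha^2\kappa^2Ev''+C^\infty u=0 .$$
Insert the formal series
$$u=\sum_{j\ge2}\alpha^ju_j,\qquad v=\phi_s+\sum_{j\ge1}\alpha^jv_j,\qquad \lambda=\mu(s)+\sum_{j\ge1}\alpha^jc_j,\qquad\langle\phi_s^*,v_j\rangle=0.$$
At order $\alpha^j$, the first equation gives $u_j$ in terms of lower-order coefficients. The second has the form $(K-\mu)v_j=c_j\phi_s+(\text{known terms})$. It determines $c_j$ and $v_j$ because $\mu(s)$ is simple. All coefficients are smooth in $(s,\xi)$.

Truncate $v$ and $\lambda$ at order $p$, and $u$ at order $p+2$. Call the results $W$ and $\tilde\lambda$. The residual for the frozen operator is $O(|\alpha|^{p+1})$. Unfreezing the coefficients adds $O(\varepsilon_\delta)$, because $W$ and $\gamma D_\delta W$ are bounded in $H^2$. The identity
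$$(\lambda-\tilde\lambda)\mathcal PW=\mathcal P(L_\delta(\gamma)-\tilde\lambda)W$$
now gives the expansion, since $\mathcal P$ is bounded and $\|\mathcal PW\|$ is bounded below.

The recursion gives $c_1(s)=2is\lambda_1(s)$. At $s=0$ it gives $v_1=0$, $u_2=D^{-1}B^\infty\phi_0$ and $u_3=2i\kappa u_2'$. Hence $c_2(0)=\lambda_2$ and $c_3(0)=2i\lambda_3$. Finally, $(c_j(s)-c_j(0))\alpha^j=O(s\alpha^2)=O(\delta)$ for $j=2,3$. This proves (3). ∎

## 4. Estimates in the plane

Let $Q\ge0$ be a diagonal matrix. The Fourier transform commutes with rotations. Followed by angular Fourier series, it turns $Q\Delta+\omega\partial_\psi$ into multiplication by $-|\zeta|^2Q+i\omega\ell$. So this operator is normal, and
$$\|(Q\Delta+\omega\partial_\psi)W\|^2=\|Q\Delta W\|^2+\omega^2\|\partial_\psi W\|^2.\tag{5}$$
The identity also holds in $H^p$, and on the cylinder $\mathbb R\times S^1$ with $\partial_r^2$ in place of $\Delta$. Radial cutoffs and radial mollifiers show that $C_c^\infty$ is a core.

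For $\mathcal A=Q\Delta+\omega\partial_\psi+M$, with $M$ a bounded matrix function, (5) gives
$$\|QW\|_{H^2}+\|\partial_\psi W\|\lesssim\|\mathcal AW\|+\|W\|,\tag{6}$$
uniformly for bounded $Q$. Conjugating by $e^{\eta\langle r\rangle}$, where $\langle t\rangle=\sqrt{1+t^2}$, and interpolating gives (6) in $L^2_\eta$ too.

**Lemma 2 (localization).** *Given $Q$, $\omega$ and $c_0$, there are $\rho\ge1$ and $c$ with the following property. Let $\|M\|_\infty\le c_0$ and $R\ge2\rho$. Suppose that for each $a\ge R$ there is a matrix function $M_a$ on $\mathbb R\times S^1$ such that*

* *$\|M_a\|_\infty\le c_0$, and $|M-M_a|\le1/\rho$ for $|r-a|\le\rho$;*
* *$\mathcal A^a=Q\partial_r^2+\omega\partial_\psi+M_a$ has an inverse of norm at most $c_0$ on $L^2(\mathbb R\times S^1)$.*

*Then $\|W\|\le c\,(\|\mathcal AW\|+\|W\|_{L^2(r<2R)})$ on the domain of $\mathcal A$.*

*Proof.* Take $\chi\in C_c^\infty(-1,1)$ with $\sum_k\chi(t-k)^2=1$, and let $\chi_k=\chi(r/\rho-k)$. For $a=k\rho\ge R$ and $W\in C_c^\infty$, put $Z=r^{1/2}\chi_kW$. Then
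$$\mathcal A^aZ=r^{1/2}\mathcal A(\chi_kW)+(M_a-M)Z-Qr^{-2}(\partial_\psi^2+\tfrac14)Z .$$
By (5) on the cylinder, $\partial_\psi((\mathcal A^a)^*)^{-1}$ is bounded. Hence so is $(\mathcal A^a)^{-1}\partial_\psi$, which takes up one angular derivative in the last term. Since $r\ge\rho$ on the support of $Z$,
$$\|\chi_kW\|\lesssim\|\chi_k\mathcal AW\|+\rho^{-1}\big\||W|+|Q\nabla W|+|\partial_\psi W|\big\|_{L^2(|r-a|<\rho)} .$$
The constant depends only on $Q,\omega,c_0$. Square, sum over these $k$, and use (6). For large $\rho$ the resulting multiple of $\|W\|^2$ is absorbed. The remaining $\chi_k$ are supported in $r<2R$. ∎

After rotation by $\kappa r+\theta(r)$, the function $G(r,\cdot)$ depends continuously on $r\in[0,\infty]$ in the supremum norm. Also
$$\operatorname{Re}\langle v,K(r,s)v\rangle\le(\|G\|_\infty-s\min_iE_{ii})\|v\|^2 .$$
By compactness, $\Pi$ is closed, and for compact $\mathcal K\subset\mathbb C\setminus\Pi$,
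$$\sup_{\lambda\in\mathcal K}\ \sup_{r,s}\|(K(r,s)-\lambda)^{-1}\|<\infty.\tag{7}$$
The same holds with $s=0$ and $\Sigma_{\rm core}$ in place of $\Pi$.

Define the operators with frozen coefficients
$$\mathcal A_\delta=D_\delta\Delta+\omega\partial_\psi+F'(U_0),\qquad S_\delta=\delta E\Delta+\omega\partial_\psi+G.$$

**Lemma 3 (the $v$-equation).** *Let $\mathcal K\subset\mathbb C\setminus\Pi$ be compact, let $p\ge0$ be an integer, and let $w$ be real and radial with $\nabla w\in C_b^\infty$. Write $\|v\|_{p,w}=\|e^{-w}v\|_{H^p}$. For small $\delta\ge0$ and $\lambda\in\mathcal K$, the operator $S_\delta-\lambda$ is invertible on $e^wH^p$, and*
$$\|v\|_{p,w}+\|\partial_\psi v\|_{p,w}+\delta\|v\|_{p+2,w}\lesssim\|(S_\delta-\lambda)v\|_{p,w}.$$
*The constant is independent of $\delta$. Both it and the range of $\delta$ depend on $w$ only through bounds for $\nabla w$ and its derivatives. The same holds for the formal adjoint.*

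*Proof.* The argument uses only (7) and $G\in C_b^\infty$, so it applies equally to the adjoint.

*Step 1: $p=0$ and $w=0$.* For $\delta=0$, invert on each circle by (7).

For $\delta>0$, rescale space by $\sqrt\delta$. The operator becomes $\mathcal A=E\Delta+\omega\partial_\psi+G(\sqrt\delta r,\psi)-\lambda$. Take $M_a=G(\sqrt\delta a,\psi)-\lambda$. The Fourier transform in $r$ turns $\mathcal A^a$ into the family $K(\sqrt\delta a,\zeta^2)-\lambda$, which is uniformly invertible by (7). Moreover $|M-M_a|\lesssim\sqrt\delta\rho$ for $|r-a|\le\rho$. For small $\delta$, Lemma 2 gives
$$\|v\|\lesssim\|\mathcal Av\|+\|v\|_{L^2(r<4\rho)}.$$

To bound the last term, consider $E\Delta+\omega\partial_\psi+G(0)-\lambda$. The planar Fourier transform turns it into the family $K(0,|\zeta|^2)-\lambda$, so it is invertible. Apply it to $\chi_Tv$, where $\chi_T$ is a radial cutoff at scale $T=\delta^{-1/4}$ that equals $1$ for $r<T$. By (6),
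$$\|\chi_Tv\|\lesssim\|\mathcal Av\|+(T\sqrt\delta+T^{-1})\|v\|.$$
Hence $\|v\|\lesssim\|\mathcal Av\|$ for small $\delta$. The same bound for the adjoint gives invertibility.

*Step 2: $w=0$.* The bounded operators $\Lambda_\epsilon=\langle\nabla\rangle^p\langle\epsilon\nabla\rangle^{-p}$ commute with $\Delta$ and $\partial_\psi$. Their symbols are uniformly of order $p$, so $[G,\Lambda_\epsilon]:H^{p-1}\to L^2$ is bounded uniformly in $\epsilon\in(0,1]$. If $(S_\delta-\lambda)v=g\in H^p$, Step 1 gives
$$\|\Lambda_\epsilon v\|\lesssim\|g\|_{H^p}+\|v\|_{H^{p-1}}.$$
Let $\epsilon\to0$ and use induction on $p$. The bounds for $\partial_\psi v$ and $\delta v$ then follow from (5).

*Step 3: weights.* Conjugation by $e^w$ adds $\delta E(2\nabla w\cdot\nabla+\Delta w+|\nabla w|^2)$ to $S_\delta$. Since $\delta\|v\|_{H^{p+1}}\le\sqrt\delta\,(\|v\|_{H^p}+\delta\|v\|_{H^{p+2}})$, a Neumann series finishes the proof. ∎

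**Lemma 4 (quasimodes).** *Let $\lambda\in\Gamma(r_0,s)$ with $0<r_0<\infty$. There are $W_\epsilon\in C_c^\infty$, supported in a fixed annulus, such that as $\epsilon\to0$*
$$\|W_\epsilon\|\asymp1,\qquad W_\epsilon\rightharpoonup0,\qquad\|(\mathcal A_\delta-\lambda)W_\epsilon\|\to0\quad\text{for }\delta=\epsilon^4.$$
*If $s=0$, the last limit also holds with $\delta=0$.*

*Proof.* Let $K(r_0,s)\phi=\lambda\phi$ with $\phi\neq0$, and put
$$v_\epsilon=\epsilon^{-1/2}\chi\big((r-r_0)/\epsilon\big)\,e^{i\sqrt s\,r/\epsilon^2}\phi(\psi).$$
Then $\|v_\epsilon\|\asymp1$, $v_\epsilon\rightharpoonup0$, and $\delta\Delta v_\epsilon=-sv_\epsilon+O(\epsilon)$ in $L^2$. Hence $(S_\delta-\lambda)v_\epsilon=O(\epsilon)$.

Let $u_\epsilon=(1-D\Delta-\omega\partial_\psi)^{-1}Bv_\epsilon$. It tends to $0$ weakly in $H^2$, and therefore strongly in $H^1_{\rm loc}$. Take $W_\epsilon=(\tilde\chi u_\epsilon,v_\epsilon)$, where $\tilde\chi$ is a fixed radial cutoff equal to $1$ near $r_0$. In $(\mathcal A_\delta-\lambda)W_\epsilon$ the terms $Bv_\epsilon$ cancel, and all other terms tend to $0$. ∎

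## 5. Proof of Theorem A

The limit of $\Sigma_\delta$ was found in §3. It remains to identify the essential spectra.

**Fredholm points.** Let $\lambda\notin\Sigma_0\cup\Sigma_{\rm core}$. Apply Lemma 2 to $\mathcal L_0-\lambda$, with
$$M_a=F'(V(\kappa r+\theta(a)+\psi))-\lambda .$$
In the variables $(r,\ \kappa r+\theta(a)+\psi)$, the Fourier transform in $r$ turns $\mathcal A^a$ into the family $L_0(\gamma)-\lambda$. This is uniformly invertible by (F1). The condition on $M-M_a$ holds for large $R$, because $\tau_aU_0\to V$. So for $W=(u,v)$,
$$\|W\|\lesssim\|(\mathcal L_0-\lambda)W\|+\|u\|_{L^2(r<2R)}+\|v\|_{L^2(r<2R)}.$$

The second component of $(\mathcal L_0-\lambda)W$ is $(K(r,0)-\lambda)v+Cu$. Inverting on each circle bounds the last term by the other two. The map $W\mapsto u|_{r<2R}$ is compact from the domain to $L^2$, by (6) and Rellich's theorem. Hence $\mathcal L_0-\lambda$ has closed range and finite-dimensional kernel.

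The same argument applies to the adjoint, whose model operators are the adjoints of those above. So $\mathcal L_0-\lambda$ is Fredholm.

**Non-Fredholm points.** If $L_0(\gamma)\Phi=\lambda\Phi$ with $\Phi\ne0$, put
$$W_j=(jr)^{-1/2}\chi\big((r-a_j)/j\big)\,e^{i\gamma r}\,\Phi(\kappa r+\theta(a_j)+\psi).$$
Choose $a_j\ge2j$ so large that $|U_0-V(\kappa r+\theta(a_j)+\psi)|\le1/j$ on the support. Then $\|W_j\|$ is a positive constant, $W_j\rightharpoonup0$, and $(\mathcal L_0-\lambda)W_j\to0$. A Fredholm operator admits no such sequence, so $\Sigma_0\subset\sigma_e(\mathcal L_0)$.

Lemma 4 gives $\Gamma(r,0)\subset\sigma_e(\mathcal L_0)$ for $0<r<\infty$ in the same way. The cases $r=0,\infty$ follow because $\sigma_e$ is closed and the eigenvalues of $K(r,0)$ are continuous in $r\in[0,\infty]$. This proves (a).

For $\delta>0$, use (F2) in place of (F1). Now $W\mapsto W|_{r<2R}$ is itself compact on the domain. The same argument gives $\sigma_e(\mathcal L_\delta)=\Sigma_\delta$, in agreement with [SS]. ∎

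## 6. Proof of Theorem C

For small $h\in\mathcal H$, the pullback of $\Delta$ under $(r,\psi)\mapsto(r+h(r),\psi)$ is
$$\Delta_h=\frac{\partial_r^2}{(1+h')^2}+\Big(\frac1{(r+h)(1+h')}-\frac{h''}{(1+h')^3}\Big)\partial_r+\frac{r^{-2}\partial_\psi^2}{(1+h/r)^2}.\tag{8}$$
It equals $\Delta$ for $r\le1$. For $r\ge1$, the operators $\partial_r$, $\partial_r^2$ and $r^{-2}\partial_\psi^2$ have $C_b^\infty$ Cartesian coefficients. Also $|h/r|\le\|h'\|_\infty$.

The map $(J_\delta W)(r,\psi)=e^{-\eta h_\delta(r)}W(r+h_\delta(r),\psi)$ and its inverse are uniformly bounded on $L^2_\eta$. So we may replace $\mathcal L_\delta$ by $\tilde{\mathcal L}_\delta=J_\delta\mathcal L_\delta J_\delta^{-1}$. By (2), (6) and (8),
$$\|(\tilde{\mathcal L}_\delta-\mathcal A_\delta)W\|\lesssim\delta\,(\|\mathcal A_\delta W\|+\|W\|).\tag{9}$$

**An approximate inverse.** Let $\mathcal K\subset\mathbb C\setminus\Pi$ be compact, let $\lambda\in\mathcal K\setminus\sigma(\mathcal L_0)$, and put $N(\lambda)=1+\|(\mathcal L_0-\lambda)^{-1}\|$. Given $(f,g)$, define
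$$v_1=(S_\delta-\lambda)^{-1}g,\qquad(u,v)=(\mathcal L_0-\lambda)^{-1}(f-Bv_1,0),\qquad\mathcal Q_\delta(\lambda)(f,g)=(u,v+v_1).$$
The key point is that $v=-(S_0-\lambda)^{-1}Cu$ inherits two derivatives from $u$, by Lemma 3. Hence
$$(\mathcal A_\delta-\lambda)\mathcal Q_\delta(\lambda)(f,g)=(f,g)+(0,\delta E\Delta v),\qquad\|\Delta v\|\lesssim N(\lambda)\|(f,g)\|.$$

So $\mathcal A_\delta-\lambda$ is onto when $\delta N(\lambda)$ is small. The same argument for the adjoint on $L^2_{-\eta}$ shows that it is injective. Together with (9), this gives a constant $c>0$ such that
$$\delta N(\lambda)\le c\quad\Longrightarrow\quad\lambda\notin\sigma(\tilde{\mathcal L}_\delta)\ \text{ and }\ (\tilde{\mathcal L}_\delta-\lambda)^{-1}=\mathcal Q_\delta(\lambda)+O(\delta N(\lambda)^2).\tag{10}$$

**Part (a).** Boundedness follows from (10).

If $\lambda\in\sigma(\mathcal L_0)$, then $\mathcal L_0-\lambda$ or its adjoint has approximate null vectors in $C_c^\infty$. On each such function, $\mathcal A_\delta$ converges to $\mathcal L_0$, and likewise for the adjoints. Thus $\|(\mathcal A_\delta-\lambda)^{-1}\|\to\infty$.

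Lemma 4 gives the same conclusion on $\Gamma(r,s)$ for $0<r<\infty$. It extends to the closure $\Pi$ of these sets, because the reciprocal of a resolvent norm is $1$-Lipschitz in $\lambda$.

Finally, by (9), a resolvent bound for $\tilde{\mathcal L}_\delta$ along a sequence $\delta\to0$ would imply one for $\mathcal A_\delta$.

**Part (b).** Let $\mathcal K$ be a small closed disc around $\lambda_0$. There $N(\lambda)\lesssim|\lambda-\lambda_0|^{-k}$. By (10), the spectrum of $\tilde{\mathcal L}_\delta$ in $\mathcal K$ lies within $O(\delta^{1/k})$ of $\lambda_0$. Let $\mathcal P_\delta$ be its Riesz projection.

The function $(1-\mathcal P_0)\mathcal Q_\delta(\lambda)$ is holomorphic in $\mathcal K$. Integrating (10) over $\partial\mathcal K$ gives $\|(1-\mathcal P_0)\mathcal P_\delta\|=O(\delta)$. So $\mathcal P_0$ is injective on the range of $\mathcal P_\delta$, and $\operatorname{rank}\mathcal P_\delta\le d$.

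On the other hand, $\tilde{\mathcal L}_\delta\to\mathcal L_0$ on the core $C_c^\infty$, and the resolvents are uniformly bounded on $\partial\mathcal K$. So they converge strongly there. Hence $\mathcal P_\delta\to\mathcal P_0$ strongly, and $\operatorname{rank}\mathcal P_\delta\ge d$ for small $\delta$. ∎

## 7. Proof of Theorem D

Condition (T2) solves the linearized equation only in a space that allows exponential growth, where the nonlinearity cannot be controlled. We show that for bounded data the solution is a bounded function plus an infinitesimal radial stretch. Taking the stretch as an unknown then permits a contraction argument.

### 7.1 Spaces

For $a\ge0$, let $\Omega_a=\{|r-a|<1\}$, and set
$$\langle f,g\rangle_a=\frac1{1+a}\int_{\Omega_a}\bar f\cdot g,\qquad|f|_a^2=\langle f,f\rangle_a,\qquad\|f\|_{Y^p}=\sup_a\sum_{j\le p}|\nabla^jf|_a .$$
Then $C_b^\infty\subset Y^p\subset L^2_\eta$ for $\eta>0$. The norm of $Y^p$ is equivalent to $\sup_a(1+a)^{-1/2}\|f\|_{p,w_a}$, where $w_a=\langle\langle r\rangle-a\rangle$. The spaces $e^{w_a}H^p$ coincide as sets, and the $\nabla w_a$ are uniformly bounded in $C_b^\infty$. By (T3), Lemma 3 therefore holds on $Y^p$ with $\lambda=0$.

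If $(D\Delta+\omega\partial_\psi)u=f$, then uniformly in $a$
$$\|u\|_{H^{p+2}(\Omega_a)}+\|\partial_\psi u\|_{H^p(\Omega_a)}\lesssim\|f\|_{H^p(|r-a|<2)}+\|u\|_{L^2(|r-a|<2)}.\tag{11}$$
To see this, test the equation with $\tilde\chi^2u$ for a radial cutoff $\tilde\chi$. The term $\partial_\psi$ drops out of the real part, which gives the $H^1$ bound. Then apply (5) repeatedly with nested radial cutoffs.

Let $X_\delta$ be the space with norm $\|W\|_{Y^2}+\|\partial_\psi W\|_{Y^2}+\|D_\delta W\|_{Y^4}$. For $W\in X_\delta$ and $a\ge2$, the derivatives $\partial_x^i\partial_\psi^j\tau_aW$ with $i,j\le1$ are bounded in $L^2((-1,1)\times S^1)$. The one-dimensional Sobolev inequality in each variable bounds $\tau_aW$ in $C^{1/2}$. Near the origin we use $H^2\subset L^\infty$. Thus $X_\delta\subset L^\infty$ uniformly in $\delta$, and the $\tau_aW$ are precompact for locally uniform convergence as $a\to\infty$.

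We say that $f\in Y^0$ *has profile* $f^\infty\in L^2(S^1)$ if $\tau_af\rightharpoonup f^\infty(\xi)$ weakly in $L^2_{\rm loc}$ as $a\to\infty$. The real functions with a profile form a closed subspace $Y^2_*$ of $Y^2$. For functions in $X_\delta$, the convergence is automatically locally uniform.

### 7.2 The far field

In the coordinates $(x,\xi)$ on the cylinder, let
$$\mathcal L^\infty=D_0(\partial_x+\kappa\partial_\xi)^2+\omega\partial_\xi+F'(V(\xi)).$$

**Lemma 5.** *(a) Every tempered distribution $Z$ with $\mathcal L^\infty Z=0$ is a multiple of $V'(\xi)$.*

*(b) For small $\delta$, $S_\delta^{-1}$ maps $Y^2_*$ into itself.*

*Proof.* (a) The Fourier transform in $x$ satisfies $L_0(\gamma)\hat Z=0$. By (T1), the only singularity of $L_0(\gamma)^{-1}$ on the real line is a simple pole at $0$. So for $\Psi\in C_c^\infty(\mathbb R\times S^1)$, the function $\gamma\,(L_0(\gamma)^*)^{-1}\Psi(\gamma,\cdot)$ also lies in $C_c^\infty$, its smoothness in $\xi$ being ODE regularity. Testing against it gives $\gamma\hat Z=0$. Thus $Z$ is independent of $x$ and lies in $\ker L_0(0)=\mathbb CV'$.

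(b) Let $g\in Y^2_*$. Any weak limit point $v$ of $\tau_aS_\delta^{-1}g$ is tempered and solves
$$\big(\delta E(\partial_x+\kappa\partial_\xi)^2+\omega\partial_\xi+G^\infty\big)v=g^\infty(\xi).$$
By (F3) and the argument in (a), this equation has at most one tempered solution. So the limit point is unique and invariant under translation in $x$. ∎

Let $d_a(Z)=\min_c|Z-c\,\partial_\psi U_0|_a$. For large $a$, let $c_a(Z)$ be the minimizing constant. Since $\tau_a\partial_\psi U_0\to V'\ne0$, comparison on $\Omega_a\cap\Omega_{a'}$ gives
$$|c_a(Z)-c_{a'}(Z)|\lesssim d_a(Z)+d_{a'}(Z)\qquad(|a-a'|\le1,\ a\text{ large}).\tag{12}$$

**Lemma 6.** *There are $\eta_0,R,c>0$ with the following property. Let $\beta>0$ be a function on $[0,\infty)$ such that $\log\beta$ is $\eta_0$-Lipschitz. If $Z\in L^2_{\rm loc}$, $\mathcal L_0Z\in L^2_{\rm loc}$ and $\sup_a\beta(a)d_a(Z)<\infty$, then*
$$\sup_a\beta(a)d_a(Z)\le c\sup_a\beta(a)|\mathcal L_0Z|_a+c\sup_{a\le R}\beta(a)|Z|_a .$$

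*Proof.* Otherwise, for each $j\ge2$ there is a counterexample $(Z_j,\beta_j)$ with $\eta_0=1/j$ and $R=c=j$. Choose $a_j$ at which $\beta_j(a)d_a(Z_j)$ is at least half its supremum. Since $d_a(Z_j)\le|Z_j|_a$, we have $a_j>j$.

Normalize so that $\beta_j(a_j)=d_{a_j}(Z_j)=1$. Then
$$d_a(Z_j)\le2e^{|a-a_j|/j},\qquad|\mathcal L_0Z_j|_a\le\tfrac2je^{|a-a_j|/j}.$$
Subtracting a multiple of $\partial_\psi U_0\in\ker\mathcal L_0$ preserves both bounds, so we may assume $c_{a_j}(Z_j)=0$. By (12), $|Z_j|_a\lesssim1+|a-a_j|$ for $|a-a_j|\le j/2$.

Write $Z_j=(u_j,v_j)$. By (11), $\tau_{a_j}u_j$ is bounded in $H^1_{\rm loc}(\mathbb R\times S^1)$, so a subsequence converges in $L^2_{\rm loc}$. On each circle $v_j=K(r,0)^{-1}(g_j-Cu_j)$, where $g_j$ is the second component of $\mathcal L_0Z_j$. After rotation, $K(r,0)^{-1}$ converges in norm as $r\to\infty$. So $\tau_{a_j}v_j$ also converges in $L^2_{\rm loc}$.

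The limit $Z$ grows at most linearly and solves $\mathcal L^\infty Z=0$. On $\{|x|<1\}$ it has norm one and is orthogonal to $V'$. This contradicts Lemma 5(a). ∎

### 7.3 A bounded right inverse at $\delta=0$

The derivative of (8) at $h=0$ is
$$\dot\Delta_h=-2h'\partial_r^2-\Big(h''+\frac{h'}r+\frac h{r^2}\Big)\partial_r-\frac{2h}{r^3}\partial_\psi^2=[h\partial_r,\Delta].$$
Applying $h\partial_r$ to (1) therefore gives
$$\mathcal L_0(h\,\partial_rU_0)=-D_0\dot\Delta_hU_0.\tag{13}$$
Let $P$ be $\partial_rU_0$ multiplied by a radial cutoff that vanishes near $0$ and equals $1$ for $r\ge1$. By (13), with this cutoff as $h$, we have $\mathcal L_0P=O(\langle r\rangle^{-2})$. Also $\tau_aP\to P^\infty:=\kappa V'(\xi)$.

**Lemma 7.** *There is a bounded linear map $\mathcal R:f\mapsto(W,h,\nu)$, from real $f\in Y^2$ to $(X_0\cap Y^4)\times\mathcal H\times\mathbb R$, such that $W$ is real and*
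$$\mathcal L_0W+D_0\dot\Delta_hU_0+\nu\,\partial_\psi U_0=(f,0).\tag{14}$$
*If $f$ has a profile, then $W$ has a profile and $h'$ has a limit at infinity.*

*Proof. Construction.* Fix a small $\eta\in(0,\eta_0]$ and let $\|f\|_{Y^2}\le1$. By (T2), $L^2_\eta=\operatorname{Rg}\mathcal L_0\oplus\mathbb C\,\partial_\psi U_0$. So there are unique $Z\in\operatorname{Rg}\mathcal L_0$ and $\nu$ with
$$\mathcal L_0Z+\nu\,\partial_\psi U_0=(f,0).$$
They are real, and $\|Z\|_{L^2_\eta}+|\nu|\lesssim1$.

Apply Lemma 6 to $Z$ with $\beta=\min(1,e^{-\eta(a-T)})$ and let $T\to\infty$. This gives $d_a(Z)\lesssim1$, and then $|c_a(Z)|\lesssim a$ for large $a$, by (12).

Apply it to $P$ with $\beta=\min(a+1/\eta_0,T)$ and let $T\to\infty$. This gives $d_a(P)\lesssim1/a$. Since $c_a(P)\to\kappa\ne0$, there is a fixed $a_*\ge2$ such that
$$\Big|Z-\frac{c_a(Z)}{c_a(P)}P\Big|_a\le d_a(Z)+\Big|\frac{c_a(Z)}{c_a(P)}\Big|\,d_a(P)\lesssim1\qquad(a\ge a_*).$$

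Define $b(a)=\langle P,Z\rangle_a/|P|_a^2$ for $a\ge a_*$, and $b(a)=0$ for $a<a_*$. Then $|Z-b(a)P|_a\lesssim1$ for all $a\geq0$. As in (12), $|b(a)-b(a')|\lesssim1$ for $|a-a'|\le2$. Take an even mollifier $\varphi$ of integral one supported in $[-1,1]$, and put
$$h=-\varphi*b,\qquad W=Z+hP.$$
Then $\|h\|_{\mathcal H}\lesssim1$, and $|h+b(a)|\lesssim1$ on $\Omega_a$. Hence $\|W\|_{Y^0}\lesssim1$. Equation (14) follows from (13).

*Regularity.* Write $W=(u,v)$. In (14), the term $\dot\Delta_hU_0$ is bounded in $Y^2$, and the second component gives $v=-S_0^{-1}(Cu+\nu\,\partial_\psi v_0)$. Estimate (11) bounds $u$ in $Y^2$, and Lemma 3 then bounds $v$ in $Y^2$. Repeating both steps bounds $W$ in $Y^4$ and $\partial_\psi W$ in $Y^2$.

*Profiles.* Let $f$ have profile $f^\infty$, and let $a_j\to\infty$. Along a subsequence, $\tau_{a_j}W\to W_\infty$ locally uniformly, and $h(a_j+x)-h(a_j)\to h_\infty(x)$ in $C^1_{\rm loc}$. Put
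$$Z_j=Z+h(a_j)P=W-(h-h(a_j))P.$$
Then $\tau_{a_j}Z_j\to Z_\infty=W_\infty-h_\infty P^\infty$, which grows at most linearly. Since $h(a_j)\mathcal L_0P=O(1/a_j)$ at bounded distance from $r=a_j$,
$$\mathcal L^\infty Z_\infty=(f^\infty(\xi),0)-\nu V'(\xi).\tag{15}$$
The right side is independent of $x$. Lemma 5(a), applied to $\partial_xZ_\infty$, shows that $Z_\infty=Z^0(\xi)-qxP^\infty(\xi)$ for some function $Z^0$ and constant $q$.

Let $c=\langle P^\infty,Z^0\rangle/\|P^\infty\|^2$. By the definition of $b$,
$$b(a_j+x)+h(a_j)=\frac{\langle P,Z_j\rangle_{a_j+x}}{|P|^2_{a_j+x}}\to c-qx$$
locally uniformly. Convolving with $\varphi$ gives $h_\infty=qx-c$. Since $h_\infty(0)=0$, we have $c=0$ and $W_\infty=Z^0$.

By Lemma 5(a), two solutions of (15) of this form differ by a multiple of $P^\infty$, and the condition $c=0$ makes that multiple zero. So $(Z^0,q)$ does not depend on the sequence. Hence $W$ has profile $Z^0$, and $h'\to q$. ∎

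### 7.4 The nonlinear problem

Near $0\in X_\delta\times\mathcal H\times\mathbb R$, define
$$\mathcal F_\delta(W,h,\nu)=D_\delta\Delta_h(U_0+W)+(\omega+\nu)\partial_\psi(U_0+W)+F(U_0+W)\in Y^2 .$$

By (8), $h\mapsto\Delta_h$ is smooth near $0$ as a map from $\mathcal H$ to the bounded operators $Y^4\to Y^2$. The map $W\mapsto F(U_0+W)$ is smooth on $Y^2\cap L^\infty$. This follows from the chain rule and the Gagliardo–Nirenberg inequality $\|\nabla W\|_{L^4}^4\lesssim\|W\|_\infty^2\|W\|_{H^2}^2$, summed over unit discs covering $\Omega_a$. Hence $\mathcal F_\delta''$ is bounded on a ball around $0$, with radius and bound independent of $\delta$. Moreover,
$$\mathcal F_\delta(0)=(0,\delta E\Delta v_0),\qquad\mathcal F_\delta'(0)(W,h,\nu)=\mathcal A_\delta W+D_\delta\dot\Delta_hU_0+\nu\,\partial_\psi U_0 .$$

Given real $(f,g)\in Y^2$, put
$$v_1=S_\delta^{-1}g,\qquad((u,v),h,\nu)=\mathcal R(f-Bv_1),\qquad\mathcal R_\delta(f,g)=((u,v+v_1),h,\nu).$$
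By Lemmas 3 and 7, $\mathcal R_\delta$ is bounded into $X_\delta\times\mathcal H\times\mathbb R$, uniformly in $\delta$. By (14),
$$\mathcal F_\delta'(0)\mathcal R_\delta(f,g)=(f,g)+\big(0,\ \delta E(\Delta v+\dot\Delta_hv_0)\big).$$
Since $v$ is bounded in $Y^4$, this says that $\mathcal F_\delta'(0)\mathcal R_\delta=1+O(\delta)$ on $Y^2$.

Define $\mathcal T(y)=y-\mathcal F_\delta(\mathcal R_\delta y)$. Then $\|\mathcal T(0)\|\le c_1\delta$ for some $c_1>0$, and $\|\mathcal T'(y)\|\lesssim\delta+\|y\|$. For small $\delta$, $\mathcal T$ is therefore a contraction of the ball $\|y\|_{Y^2}\le2c_1\delta$ into itself.

We check that $\mathcal T$ preserves $Y^2_*$. Let $y\in Y^2_*$ lie in the ball, and let $(W,h,\nu)=\mathcal R_\delta y$. By Lemmas 5(b) and 7, $W$ has a profile $W^\infty$, and $h'$ has a limit $q$. Interpolation gives $h'',h'''\to0$. Put $\tilde V=V+W^\infty$. Then $\tau_a(U_0+W)\to\tilde V(\xi)$ locally uniformly, so
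$$\tau_a\mathcal F_\delta(W,h,\nu)\to\frac{\kappa^2}{(1+q)^2}D_\delta\tilde V''+(\omega+\nu)\tilde V'+F(\tilde V)$$
in distributions. The left side is bounded in $L^2_{\rm loc}$, so the convergence is also weak there. Thus $\mathcal T(y)\in Y^2_*$.

Since $Y^2_*$ is closed, the fixed point $y$ lies in it. The triple $(W,h,\nu)=\mathcal R_\delta y$ solves $\mathcal F_\delta=0$ and has norm $O(\delta)$. With $q$ and $\tilde V$ as above, define
$$U_\delta(r+h(r),\psi)=(U_0+W)(r,\psi),\qquad\omega_\delta=\omega+\nu,\qquad\kappa_\delta=\frac\kappa{1+q},\qquad V_\delta=\tilde V,$$
$$\theta_\delta(r+h(r))=\kappa r+\theta(r)-\kappa_\delta\,(r+h(r)).$$

Then $U_\delta$ is a bounded solution of (1) with frequency $\omega_\delta$. It defines a bounded entire solution $U_\delta(r,\psi-\omega_\delta t)$ of a uniformly parabolic system, so interior regularity gives $U_\delta\in C_b^\infty$. As $r\to\infty$, it approaches $V_\delta(\kappa_\delta r+\theta_\delta(r)+\psi)$ uniformly in $\psi$, and
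$$\theta_\delta'(r+h(r))=\frac{\kappa+\theta'(r)}{1+h'(r)}-\kappa_\delta\to0 .$$
Finally, $\|V_\delta-V\|_\infty\le\|W\|_\infty=O(\delta)$, so $V_\delta$ is nonconstant. Therefore $U_\delta$ is a spiral, and (2) holds with $h_\delta=h$. ∎

## References

[DGS] S. Dodson, R. Goh, B. Sandstede, *Efficient numerical computation of spiral spectra with exponentially-weighted preconditioners*, arXiv:2405.05897.

[DS] S. Dodson, B. Sandstede, *Behavior of spiral wave spectra with a rank-deficient diffusion matrix*, arXiv:2110.14851. Numbering refers to the arXiv version.

[DSSS] A. Doelman, B. Sandstede, A. Scheel, G. Schneider, *The dynamics of modulated wave trains*, Mem. Amer. Math. Soc. 199 (2009).

[K] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[KMM] C. Kowall, A. Marciniak-Czochra, F. Münnich, *Stability results for bounded stationary solutions of reaction-diffusion-ODE systems*, arXiv:2201.12748.

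[MKS] A. Marciniak-Czochra, G. Karch, K. Suzuki, *Instability of Turing patterns in reaction-diffusion-ODE systems*, arXiv:1301.2002.

[SS] B. Sandstede, A. Scheel, *Spiral waves: linear and nonlinear theory*, Mem. Amer. Math. Soc. 285 (2023); arXiv:2002.10352.
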